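# The capacity of burst-erasure streaming through a relay and to many receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in closed form the capacity of non-adaptive streaming codes over the three-node relay network with burst erasures, for all burst lengths and all delays. The known upper bound is not always tight, and we characterize exactly when it is. The same method gives the multicast streaming capacity for any number of receivers, including the two-receiver region left open by Badr, Lui and Khisti. Both capacities are attained by binary linear time-invariant codes, and both converses allow nonlinear, time-varying, non-systematic codes. The constructions iterate the layering step of Badr, Patil, Khisti, Tan and Apostolopoulos, which turns code design into a scheduling problem.

## 1. Problems and results

A source emits i.i.d. packets $w_0,w_1,\dots$ from a finite alphabet. At time $t$ the encoder sends a packet $x_t\in\mathcal X$, an arbitrary function of $w_0,\dots,w_t$. Entropies are taken to base $|\mathcal X|$, and the rate is $R=H(w_0)$. Decoding must be error-free. We write $x_{<t}$ and $x_{[a,b]}$ for ranges of packets, and $z^+=\max(z,0)$.

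On one link with bursts of length $B$ and delay $T\ge B$, the capacity is $T/(T+B)$ [2].

### 1.1 The relay network

Streaming through a relay was introduced in [3]. We use the burst model of [4, 5, 6].

In slot $t$ the relay receives $x_t$ or an erasure, and then sends $y_t\in\mathcal X$ to the destination. In each window of $T+1$ slots, the erasures on link $i\in\{1,2\}$ form at most one burst, of length at most $b_i\ge1$. The destination must recover $w_t$ by time $t+T$.

A code is *non-adaptive* if, for each source sequence, the packets $y_t$ do not depend on the erasure pattern of link 1. Let $C(b_1,b_2,T)$ be the supremum of the rates of such codes. It is zero for $T<b_1+b_2$ [6], so assume $T\ge b_1+b_2$. Put
$$u=\max(b_1,b_2),\qquad v=\min(b_1,b_2),\qquad T-v=pu+q,\quad 0\le q<u .$$

**Previous results.**

- Singhvi, Gayathri and Kumar [4] proved $C\le R_0:=(T-v)/(T-v+u)$, with equality if $q=0$.
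- Li, Ma and Zhang [5] attained $R_0$ when $u>v$ and $T\ge u+v+uv/(u-v)$.
- Wang, Ma, Li and Zhang [6] (November 2026) attained $R_0$ when $u>v$, $p\ge2$ and $q(v-q)\le(p-1)u(u-v)$.
- The same paper proves converses for a restricted class, systematic codes that forward original coordinates. That class cannot attain $R_0$ if $0<T-u-v<v$. For $u=v=b$ its rate is at most $bp(p+1)/(b(p+1)^2-q)$, and tightness was left open.

To our knowledge, no bound below $R_0$ was known for general non-adaptive codes.

**Theorem 1.** Let $J=\lfloor 2T/(u+v)\rfloor-1$. Then
$$\frac1{C(b_1,b_2,T)}=1+\max\left\{\frac{u}{T-v},\ \ \frac2J-\frac{2T}{J(J+1)(u+v)}\right\}.$$
The capacity is attained exactly by linear time-invariant codes over any finite field.

**Corollary 2.** The bound $R_0$ is attained if and only if
$$2q(u-q)\le p\,(u-v)\bigl((p-1)u+2q\bigr).$$
For equal bursts, $C(b,b,T)=bp(p+1)/(b(p+1)^2-q)$.

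For example, $C(6,7,23)=17/24=R_0$, a case outside the ranges above, while $C(2,3,6)=5/9<4/7=R_0$. For equal bursts, adaptive relays approach $R_0$ [7]. Hence adaptivity strictly helps whenever $b\nmid T$.

### 1.2 Multicast

Here there is no relay. Receiver $i$ sees the stream $x$ with one burst of length at most $B_i$ erased. It must recover every $w_t$ by time $t+T_i$, where $T_i\ge B_i\ge1$.

The two-receiver problem was posed by Khisti and Singh [8]. Building on [9], Badr, Lui and Khisti [10] solved it outside the region
$$B_1\le T_1<B_2\le T_2<T_1+B_1. \tag{1}$$
Inside (1) they proved $1/C\ge 2+(B_2-T_1)/(T_2-B_1)$, and they determined $C$ only for $T_1=B_1$ and for $T_2=B_2$.

Let $L=\max_iT_i$. For variables $z(t,a)\ge0$, $0\le a\le t\le L$, put
$$P(t,a)=\sum_{a'=0}^{a}z(t,a'),\qquad Q(t,a)=\sum_{t'=a}^{t}z(t',a).$$

**Theorem 3.** For any number of receivers, the multicast capacity is the largest $R$ for which the following linear constraints are feasible:

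- (a) $P(t,t)=R$ for all $t$;
- (b) $P(t,a)\ge P(t-1,a-1)$ for $1\le a\le t$;
- (c) $Q(t,0)\le1$ for all $t$, and $Q(t,a)\le Q(t-1,a-1)$ for $1\le a\le t$;
- (d) $P(T_i,T_i-B_i)=R$ for every receiver $i$.

It is attained by a systematic convolutional code of memory at most $L$ over any finite field.

**Theorem 4.** In region (1), the two-receiver capacity satisfies
$$\frac1C=2+\frac{B_1(B_2-T_1)}{T_1(T_2-T_1)}.$$

This completes the two-receiver problem. It also shows that the bound quoted from [10] is strict in (1) whenever $T_1>B_1$.

### 1.3 Origin of the method

Badr, Patil, Khisti, Tan and Apostolopoulos [1] build burst codes directly as convolutional codes. They take the parity stream of one layer and add to it a delayed copy of another part of the source. A decoder that can cancel the first layer then reads off the delayed copy.

We observe that this step also creates a new parity check, so the same parity stream can be layered again. Lemma 5 tracks the effect of repeating the step. Its bookkeeping resembles the order-basis algorithm of Beckermann and Labahn [11], except that we choose the discrepancies.

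We also use Horn's scheduling condition [12], and the idea from [6] of decoding a causally invertible transform of the encoder input. All proofs are included.

## 2. Repeated layering

A **rotation** has $k$ *active* seats and $m$ *idle* seats. Each seat holds one token. Each token has an integer *credit*, initially $0$. Round $t=1,2,\dots$ has two steps.

1. Every idle token gains $0$ or $1$ credit.
2. Some disjoint pairs, each consisting of an active token and an idle token, exchange seats. An exchange is allowed only if the token becoming active has at least as much credit as the one it replaces.

Active seats will be input coordinates, and idle seats will be parity coordinates.

Fix a finite field $\mathbb F$ and put $n=k+m$. We write streams as power series in the delay operator $D$. A systematic encoder is $x(D)=G(D)s(D)$, where $G=\sum_tG_tD^t$ is an $n\times k$ polynomial matrix whose first $k$ rows form the identity. Let $e_j$ be the $j$th unit row vector of length $k$.

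**Lemma 5.** For every rotation with $L$ rounds there is a systematic encoder $G$ of degree at most $L$ with the following property. If the token in active seat $j$ has credit at least $b$ after round $d$, then some row vector $f\in\mathbb F[D]^n$ satisfies
$$\deg f\le d-b,\qquad fG\equiv D^de_j\pmod{D^{d+1}}. \tag{2}$$
Consequently, for every $\tau\ge0$, a fixed linear combination of the symbols of $x_{[\tau+b,\tau+d]}$ equals $s_{\tau,j}$ plus a linear combination of the symbols of $s_{<\tau}$.

*Proof.* We choose $G_t$ in round $t$ and maintain two invariants after that round. In each, $c$ is the credit of the token in the seat concerned.

- Active seat $j$ has a row $f_j$ with $\deg f_j\le t-c$ and $f_jG\equiv D^te_j\pmod{D^{t+1}}$.
- Idle seat $i$ has a row $h_i$ with $\deg h_i\le t-c$ and $h_iG\equiv0\pmod{D^{t+1}}$. Its constant term $h_i(0)$ is the unit vector of coordinate $k+i$.

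For $t=0$, let the last $m$ rows of $G_0$ vanish, and take unit vectors for $f_j$ and $h_i$.

Consider round $t\ge1$. Since credits rise by at most one, the degree bound on $h_i$ holds after step 1 with the new values of $t$ and $c$.

The coefficient of $D^t$ in $h_iG$ is row $k+i$ of $G_t$ plus terms already fixed. We can therefore prescribe these coefficients independently for all $i$. Make the coefficient $e_j$ if idle seat $i$ exchanges with active seat $j$, and $0$ if seat $i$ makes no exchange.

For each exchanging pair, replace
$$(f_j,\ h_i)\quad\text{by}\quad(h_i,\ h_i-Df_j).$$
For every other active seat, replace $f_j$ by $Df_j$. The congruences now hold modulo $D^{t+1}$, and each $h_i(0)$ is unchanged.

It remains to check degrees in an exchange. Let the token becoming active have credit $c'$, and the other token credit $c\le c'$. The new $f_j$ has degree at most $t-c'$. The new $h_i$ has degree at most $\max(t-c',t-c)=t-c$. So both invariants hold.

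Later coefficients of $G$ do not affect earlier congruences, which proves (2). The last assertion follows by taking the coefficient of $D^{\tau+d}$ in $fx=fGs$. ∎

## 3. The relay converse

For $j\ge1$ put
$$r_j=\frac{2}{j(j+1)}\Bigl(j+1-\frac T{u+v}\Bigr).$$
Then
$$r\ge r_j\iff \frac T{u+v}\ge\sum_{i=0}^j(1-ir). \tag{3}$$
The difference $r_{j+1}-r_j$ has the sign of $2T/(u+v)-(j+2)$, so $\max_jr_j=r_J$. Theorem 1 therefore states that $1/C-1$ equals
$$r^*:=\max\Bigl\{\frac u{T-v},\ r_1,\ r_2,\dots\Bigr\}.$$

Take any non-adaptive code of rate $R>0$. Non-adaptivity and decodability give two facts.

- **(F1)** $y_{<t}$ is a function of $x_{<t}$, even if any $b_1$ consecutive packets of $x_{<t}$ are deleted.
- **(F2)** $w_{<t-T}$ is a function of $y_{<t}$, even if any $b_2$ consecutive packets of $y_{<t}$ are deleted.

Put $X(t)=H(x_{<t})$ and $Y(t)=H(y_{<t})$. Then $R(t-T)\le Y(t)\le X(t)\le Rt$. By telescoping, for fixed $\ell$, both $X(t)-X(t-\ell)$ and $Y(t)-Y(t-\ell)$ have long-run average $R\ell$ over $t$. Below, $t$ is large enough that all indices are nonnegative.

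**The new bound.** Fix $j\ge1$. For $0\le i\le j+1$ let $t_i=t-ib_1$, and for $i\le j$ let $K_i=x_{[t_{i+1},t_i)}$. Then
$$\begin{aligned}
X(t)-Y(t)=H(x_{<t}\mid y_{<t})
&\ge\sum_{i=0}^jH(K_i\mid x_{<t_{i+1}},\,y_{<t})\\
&\ge\sum_{i=0}^jH(K_i\mid x_{<t_{i+1}},\,x_{[t_i,t)})\\
&\ge\sum_{i=0}^j\bigl(X(t)-X(t-(i+1)b_1)-ib_1\bigr).
\end{aligned}$$
The first inequality is the chain rule. The second is (F1) with $K_i$ deleted. The third uses $H(x_{<t_{i+1}},x_{[t_i,t)})\le X(t_{i+1})+ib_1$.

The same argument with (F2) gives
$$Y(t)-R(t-T)=H(y_{<t}\mid w_{<t-T})\ge\sum_{i=0}^j\bigl(Y(t)-Y(t-(i+1)b_2)-ib_2\bigr).$$
The two left sides add up to at most $RT$. Adding and averaging over $t$ yields
$$RT\ge(b_1+b_2)\sum_{i=0}^j\bigl((i+1)R-i\bigr).$$
Dividing by $R$ and using (3), we obtain $1/R-1\ge r_j$.

**The bound of [4].** We reprove it in this generality. Put $t'=t+b_1+T-b_2$. The packets $x_{<t+b_1}$ are determined by $w_{<t+b_1}$, and hence, by (F2), by $y_{<t'}$. By (F1) they are then determined by $x_{<t}$ and $x_{[t+b_1,t')}$. So $X(t')-X(t)\le T-b_2$, and averaging gives $1/R-1\ge b_1/(T-b_2)$.

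Similarly, put $t''=t+b_2+T-b_1$. By (F1), $y_{<t+b_2}$ is determined by $w_{<t+b_2-b_1}$. By (F2) it is then determined by $y_{<t}$ and $y_{[t+b_2,t'')}$. So $Y(t'')-Y(t)\le T-b_1$, which gives $1/R-1\ge b_2/(T-b_1)$.

One of these two bounds is $u/(T-v)$. Hence $1/R-1\ge r^*$.

## 4. Relay achievability

We give each source coordinate its own delay on each link, with the two delays summing to $T$.

### 4.1 Prescribed delays on one link

**Lemma 6.** Let $\sigma_1,\dots,\sigma_k\ge0$ be integers with $d_j:=b+\sigma_j\le T$. Suppose that
$$\sum_{j=1}^k\min\bigl(b,(t-\sigma_j)^+\bigr)\le mt\qquad\text{for all integers }t\ge1. \tag{4}$$
Then there is a causal linear time-invariant encoder from $w_t\in\mathbb F^k$ to $x_t\in\mathbb F^{k+m}$ with the following property. If every window of $T+1$ slots contains at most one burst, of length at most $b$, then each $w_{\tau,j}$ can be decoded by time $\tau+d_j$.

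*Proof.* **Step 1: a schedule** (cf. [12]). Consider $k$ jobs. Job $j$ must run in exactly $b$ of the rounds $1,\dots,d_j$, and at most $m$ jobs may run in any round.

Start by running job $j$ in rounds $\sigma_j+1,\dots,d_j$. By (4), the total load of the first $t$ rounds is at most $mt$, for every $t$.

Suppose some round has load above $m$, and let $t$ be the first. Some earlier round $t'$ has load below $m$. Some job runs in round $t$ but not in round $t'$, and we move that unit of work to $t'$. All loads before $t$ remain at most $m$, so the bounds on total load persist. The total excess decreases, so repeating this gives a valid schedule.

**Step 2: a rotation.** The tokens are the $k$ jobs and $m$ fillers. Let the idle set $S_t$ of round $t$ consist of the jobs running in that round, padded to size $m$ with fillers. Running jobs gain one credit, and fillers never gain any. After $L=\max_jd_j$ rounds, $S_{L+1}$ consists of the fillers.

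Among all valid schedules and paddings, choose one that maximizes
$$\sum_{t\le L}\ \sum_{\text{tokens}}(\text{credit after round }t)^2 .$$
Take $i\in S_t\setminus S_{t+1}$ and $i'\in S_{t+1}\setminus S_t$, with credits $c$ and $c'$ after round $t$. We claim that $c\ge c'$.

Suppose instead that $c<c'$. Then $i'$ is a job. Since $c<b$, token $i$ is either a filler or an unfinished job, whose deadline is at least $t+1$. So interchanging $i$ and $i'$ between $S_t$ and $S_{t+1}$ keeps the schedule valid. It changes only the credits after round $t$: $c'$ rises by one and $c$ falls by at most one. The sum increases, a contradiction.

Thus the passage from $S_t$ to $S_{t+1}$ consists of allowed exchanges. From the end of round $d_j$ onward, job $j$ stays in one active seat with credit $b$. Different jobs end in different seats, so we may call this seat $j$.

**Step 3: the code.** Lemma 5 gives $G$ and rows $f_j$ of degree at most $d_j-b$ with $f_jG=D^{d_j}U_j$, where $U_j$ is a polynomial row and $U_j(0)=e_j$. The matrix $U$ with rows $U_j$ has $U(0)=I$, so it has a causal inverse. Encode by
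$$s=U^{-1}w,\qquad x=Gs .$$
Then $f_jx$ is the $j$th coordinate of $D^{d_j}w$. So $w_{\tau,j}$ is a linear function of $x_{[\tau+b,\tau+d_j]}$ alone. If none of these packets is erased, we are done.

Otherwise a burst meets this interval. It starts at a time $\tau_0$ with $\tau<\tau_0\le\tau+d_j$. Any erased time $e<\tau_0$ belongs to an earlier burst. Hence $e+T<\tau_0$, and $[e+b,e+T]$ contains no erasure. So $w_e$ is known before time $\tau_0$.

The receiver can now compute $s_t$ successively for all $t<\tau_0$. If $x_t$ was received, it contains $s_t$. If not, $s_t$ follows from $w_t$ and $s_{<t}$. Finally, $w=Us$ gives $w_\tau$ by time $\tau_0$. ∎

### 4.2 Sharing the delay between the links

Put $M=T-u-v$ and $r=r^*$. The number $r$ is rational, and $0<r\le1$ because $T\ge u+v$.

**Lemma 7.** There is a nondecreasing step function $\varphi:[0,1]\to[0,M]$, with rational values and breakpoints, such that
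$$u\xi\ \le\ \int_\xi^{\xi+r}\varphi\ \le\ rM-v(1-r-\xi)\qquad(0\le\xi\le1-r). \tag{5}$$

*Proof.* Let $g(\xi)=rM-v(1-r-\xi)-u\xi$ be the gap between the two bounds. It is nonincreasing, since $u\ge v$. Also $g(1-r)=rM-u(1-r)\ge0$, since $r\ge u/(M+u)$. So $g\ge0$ on $[0,1-r]$.

Write $1=Nr+\rho$ with $N\ge1$ an integer and $0\le\rho<r$. Put $E=(Nu-M)^+$. The inequality $g(1-r)\ge0$ gives
$$E\le u(r-\rho)/r. \tag{6}$$
Direct summation gives
$$\sum_{i=0}^{N-1}g(ir)-\rho(Nu-M)=M-(u+v)\Bigl(N-\frac{rN(N+1)}2\Bigr).$$
The right side is nonnegative because $r\ge r_N$. Hence $\sum_ig(ir)\ge\rho E$, and we can choose rationals $0=E_0\le E_1\le\dots\le E_N=E$ with
$$\rho(E_{i+1}-E_i)\le g(ir)\qquad(0\le i<N). \tag{7}$$

Define
$$\varphi=\begin{cases}
\alpha_i:=iu-E_i&\text{on }[ir,\ ir+\rho),\quad 0\le i\le N,\\[1mm]
\beta_i:=iu+\dfrac{\rho E_{i+1}}{r-\rho}&\text{on }[ir+\rho,\ (i+1)r),\quad 0\le i<N,
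\end{cases}$$
and $\varphi(1)=\alpha_N$. Clearly $\alpha_i\le\beta_i$. The inequality $\beta_i\le\alpha_{i+1}$ is equivalent to $E_{i+1}\le u(r-\rho)/r$, which follows from (6). Also $\alpha_0=0$ and $\alpha_N\le M$. So $\varphi$ is nondecreasing with values in $[0,M]$.

The integral in (5) is piecewise linear in $\xi$, with breakpoints $ir$ and $ir+\rho$ for $0\le i<N$. These include both endpoints of $[0,1-r]$, so it suffices to check (5) at these points.

- At $\xi=ir$ the integral is $\rho\alpha_i+(r-\rho)\beta_i=u\xi+\rho(E_{i+1}-E_i)$. Then (5) follows from (7).
- At $\xi=ir+\rho$ it is $(r-\rho)\beta_i+\rho\alpha_{i+1}=u\xi$. Then (5) follows from $g\ge0$. ∎

**Lemma 8.** Let $\psi\ge0$ be nondecreasing on $[0,1]$, with $\int_\xi^{\xi+r}\psi\ge b\xi$ for $0\le\xi\le1-r$. Then $\int_0^1\min(b,(t-\psi)^+)\le rt$ for all $t\ge0$.

*Proof.* Let $\eta$ be the length of the initial interval on which $\psi<t$. The integrand vanishes beyond $\eta$. If $\eta\le r$, the integral is at most $\eta t\le rt$. Otherwise it is at most
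$$b(\eta-r)+\int_{\eta-r}^{\eta}(t-\psi)\le rt .\qquad∎$$

### 4.3 Proof of Theorem 1

By (5), Lemma 8 applies to $\varphi$ with $b=u$, and to $\xi\mapsto M-\varphi(1-\xi)$ with $b=v$. Let $\sigma$ be the value of $\varphi$ at a uniform random point. For all integers $t\ge1$,
$$\mathbb E\min\bigl(u,(t-\sigma)^+\bigr)\le rt,\qquad \mathbb E\min\bigl(v,(t-(M-\sigma))^+\bigr)\le rt. \tag{8}$$

Both functions of $\sigma$ in (8) are linear between consecutive integers. Round $\sigma$ randomly to an adjacent integer, preserving its conditional mean. This preserves (8) and gives a distribution on $\{0,\dots,M\}$ with rational probabilities.

Choose $k$ so that $m=rk$ is an integer and this distribution is the empirical distribution of integers $\sigma_1,\dots,\sigma_k$. Lemma 6 then gives two codes of rate $k/(k+m)=1/(1+r)$:

- a code with delays $u+\sigma_j$, for the link with burst length $u$;
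- a code with delays $v+M-\sigma_j$, for the other link.

Call the delays $d_j$ on link 1 and $d_j'$ on link 2, so that $d_j+d_j'=T$. At time $t$ the relay knows $w_{t-d_j,j}$ under every admissible erasure pattern. It uses this symbol (or $0$ if $t<d_j$) as coordinate $j$ of the input to the second encoder. Its output is thus independent of the erasures. The destination recovers $w_{\tau,j}$ by time $\tau+d_j+d'_j=\tau+T$.

Together with Section 3, this proves Theorem 1. ∎

**Example.** For $(b_1,b_2,T)=(2,2,5)$ the capacity is $4/7$. Over $\mathbb F_2$, send $s^1_t,\dots,s^4_t$ together with
$$x^5_t=s^1_{t-2},\qquad x^6_t=s^2_{t-2}+s^4_{t-3},\qquad x^7_t=s^2_{t-1}+s^3_{t-3},$$
where $s$ is defined from the source by $w_t=(s^1_t,\ s^2_t+s^4_{t-1},\ s^3_t,\ s^4_t+s^3_{t-1})$. Then
$$w_t=(x^5_{t+2},\ \ x^6_{t+2},\ \ x^7_{t+3}+s^2_{t+2},\ \ x^6_{t+3}+x^7_{t+2}).$$
The delays are $(2,2,3,3)$. The relay uses the same code with the coordinates reversed.

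### 4.4 Proof of Corollary 2

We have $C=R_0$ exactly when (3) holds for all $j$ with $r=u/(pu+q)$. The sum in (3) is largest at $j=\lfloor1/r\rfloor=p$. So the condition is
$$2(pu+q)(pu+q+v)\ge(u+v)(p+1)(pu+2q).$$
The left side minus the right side equals $p(u-v)((p-1)u+2q)-2q(u-q)$, which gives the criterion.

If $u=v=b$, then $J=p$, and the same computation shows $r_p\ge b/(T-b)$. Hence $r^*=r_p=(p+1-q/b)/(p(p+1))$, which gives the stated capacity. ∎

## 5. Multicast

Call a rotation *strict* if every idle token gains one credit in every round. In a strict rotation, define the *age* of a token after round $t$ as $t$ minus its credit. The rules then read as follows.

- In each round, the active tokens age by one and the idle tokens do not age.
- An active token may then be replaced by an idle token of at most the same age.

A strict rotation *serves* $(B,T)$ if after round $T$ all active tokens have age at most $T-B$, that is, credit at least $B$.

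### 5.1 Proof of Theorem 3

We show that codes give feasible points, that rational feasible points give strict rotations, and that rotations give codes.

**From a code to a feasible point.** Take any code of rate $R$. For $\tau\ge0$ define
$$z_\tau(t,a)=I\bigl(x_\tau;\,x_{\tau+t-a}\mid x_{<\tau},\,x_{(\tau+t-a,\tau+t]}\bigr)\in[0,1].$$
Let $z(t,a)$ be the limit of the averages over $0\le\tau<K$, along a sequence $K\to\infty$ on which all these finitely many averages converge. Shifting $\tau$ by a constant does not change the limits.

The chain rule gives
$$\sum_{a'=0}^{a}z_\tau(t,a')=I\bigl(x_\tau;\,x_{[\tau+t-a,\tau+t]}\mid x_{<\tau}\bigr), \tag{9}$$
$$\sum_{\ell=0}^{t-a}z_{\tau+\ell}(t-\ell,a)=H\bigl(x_{\tau+t-a}\mid x_{<\tau},\,x_{(\tau+t-a,\tau+t]}\bigr). \tag{10}$$
So $P(t,a)$ and $Q(t,a)$ are the limiting averages of (9) and (10). We check each constraint.

- (a) For $a=t$, (9) equals $H(x_\tau\mid x_{<\tau})$. Its average tends to $R$, because $R(K-L)\le H(x_{<K})\le RK$.
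- (b) Passing from $(t-1,a-1)$ to $(t,a)$ adds one packet to the window in (9).
- (c) The same passage adds one packet to the conditioning in (10). Also, a packet has entropy at most $1$.
- (d) Erase $[\tau,\tau+B_i)$. Receiver $i$ recovers $w_0,\dots,w_\tau$, and hence $x_\tau$, from $x_{<\tau}$ and $x_{[\tau+B_i,\tau+T_i]}$. So (9) equals $H(x_\tau\mid x_{<\tau})$ at $(t,a)=(T_i,T_i-B_i)$.

**From a feasible point to a rotation.** The linear program is bounded and has a rational optimal solution. Multiply it by a common denominator $n$, keeping the names $z,P,Q$. Put $k=nR$. Then $k=z(0,0)\le n$.

We build a strict rotation with $n$ tokens and $k$ active seats. After round $t$, it will have exactly $z(t,a)$ active tokens of age $a$. This holds for $t=0$. Suppose it holds through round $t-1$.

After the ageing step of round $t$, the number of tokens that have ever passed from age $a$ to age $a+1$ is $Q(t-1,a)$, where $Q(t-1,t)=0$. So the number of tokens of age exactly $a$ is
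$$n-Q(t-1,0)\quad(a=0),\qquad Q(t-1,a-1)-Q(t-1,a)\quad(a\ge1).$$
By (c), this is at least $z(t,a)$. Choose $z(t,a)$ tokens of each age $a$ as the new active set. By (a), it has size $k$.

The old active set now has no token of age $0$, and has $P(t-1,a-1)$ tokens of age at most $a$ for $a\ge1$. By (b), the new set has at least as many. This comparison survives removing the tokens common to both sets. Matching the entering and leaving tokens in order of age therefore gives allowed exchanges.

By (a) and (d), the resulting rotation serves every $(B_i,T_i)$.

**From a rotation to a code.** Apply Lemma 5 with $s=w$. Unerased source packets are read directly. If receiver $i$ loses $x_\tau$, then it receives $x_{[\tau+B_i,\tau+T_i]}$. By Lemma 5, these packets and $w_{<\tau}$ determine $w_\tau$. Decoding in time order meets every deadline, at rate $k/n$. ∎

In particular, the capacity is the largest ratio $k/n$ over strict rotations that serve all receivers.

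### 5.2 Proof of Theorem 4

Put $\Delta=T_2-T_1$, $\gamma=B_2-T_1$ and $\mu=T_2-B_2=\Delta-\gamma$. In region (1), $0<\gamma\le\Delta<B_1$.

**Converse.** Take a strict rotation serving both receivers. Divide its tokens into three classes according to their state after round $T_2$.

1. The $k$ active tokens. Each has age at most $\mu$.
2. The other tokens that aged during rounds $T_1+1,\dots,T_2$. Say there are $\ell$ of them. The largest active age is at most $T_1-B_1$ after round $T_1$ and grows by at most one per round. So each has age at most $T_2-B_1$.
3. The remaining $n-k-\ell$ tokens. Each has age at most $T_1$.

The total ageing in rounds $T_1+1,\dots,T_2$ is $k\Delta$, and it is at most $k\mu+\ell\Delta$. So $\ell\ge k\gamma/\Delta$. Counting the total age after round $T_2$ gives
$$kT_2\le k\mu+\ell(T_2-B_1)+(n-k-\ell)T_1 .$$
Since $B_1>\Delta$, it follows that
$$(n-k)T_1\ \ge\ kB_2+\ell(B_1-\Delta)\ \ge\ k\Bigl(T_1+\frac{\gamma B_1}{\Delta}\Bigr).$$
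Thus $n/k\ge2+\gamma B_1/(T_1\Delta)$.

**Achievability.** Say that a set of active seats *shares a pool* of tokens if, after each round, those seats take the youngest tokens of the pool. Such exchanges are allowed. If the ages in the pool start equal, they always differ by at most one.

We first serve $(B_1,T_1)$ alone, with $T_1$ active seats and $T_1+B_1$ tokens. Let $B_1$ seats keep their initial tokens, and let the other $T_1-B_1$ seats share a pool of $T_1$ tokens. After $T_1$ rounds every pool token has age $T_1-B_1$. At the end of that round, the first $B_1$ seats take the idle pool tokens. This mirrors the two layers of [1].

Now take $k=T_1\Delta$ active seats, and a reserve pool of $k$ tokens that is idle during the first $T_1$ rounds. Split the active seats into two groups.

- $\gamma T_1$ seats run $\gamma$ copies of the rotation just described, and then keep their tokens.
- $\mu T_1$ seats keep their initial tokens for $T_1$ rounds. From the end of round $T_1$ onward they share the reserve pool.

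This serves $(B_1,T_1)$. In round $T_2$ the total age of the reserve pool reaches $\mu T_1\Delta=k\mu$, so each of its tokens has age $\mu$. Exactly $\gamma T_1$ of them are idle. Each seat of the first group whose token is older than $\mu$ now takes one of them. This serves $(B_2,T_2)$.

The number of tokens is
$$n=\gamma(T_1+B_1)+\mu T_1+k=2k+\gamma B_1 ,$$
which matches the converse. ∎

## 6. Scope

Theorem 1 settles the non-adaptive relay problem of [4, 5, 6]. It does not determine the capacity of adaptive relays with unequal bursts. Our relay codes use a causal precoder, so they need not belong to the restricted systematic class of [6]. We have not minimized the packet length.
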